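# Convergent normal forms and rigidity at elliptic fixed points with an integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong proved that a general reversible elliptic map with an analytic integral has no convergent normalizing transformation. We prove that, under his hypothesis, the normal form relative to the integral itself diverges. We also prove this for all non-radial polynomial data with real coefficients in his family. Both results follow from a rigidity theorem, valid for every irrational rotation number: if this normal form is nonlinear and convergent, then the map is smoothly conjugate to it, and the conjugacy is analytic off the fixed point. Under a symmetry condition the conjugacy is also analytic at the fixed point. Examples show that in general it need not be.

## 1. Introduction

### Setting

Fix α with α/2π irrational. No other arithmetic condition is used. Identify ℝ² with $\{\eta=\bar\xi\}\subset\mathbb C^2$, and write $z=\xi$, $t=\xi\eta$ and $\sigma(\xi,\eta)=(\eta,\xi)$. A series $h=\sum h_{jk}\xi^j\eta^k$ is *real-valued* if $h_{kj}=\overline{h_{jk}}$. Put
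$$E_h(\xi,\eta)=(\xi e^{ih},\eta e^{-ih}).$$
A *twist map* is a map $E_{\Omega(t)}$ with Ω real.

We study $F=E_g$, where $g$ is convergent and real-valued and $g(0)=\alpha$. These are the real analytic germs with $|F(z)|=|z|$ and derivative $e^{i\alpha}$. By the Morse lemma, any analytic germ with an irrational elliptic fixed point and a nondegenerate analytic integral has this form in suitable coordinates.

The map $E_h$ conjugates $F$ to $E_{\omega(t)}$ when
$$g+h\circ F-h=\omega(t).\tag{1}$$
Solving degree by degree gives a unique formal solution $(\hat h,\omega_F)$ in which $\hat h$ contains no monomials $t^k$. Both series are real-valued. We call $\omega_F$ the *normal form* of $F$. It is the special normal form of [CSSW], and expresses the formal rotation number as a function of the integral.

### Previous results

Fix $s\ge1$ and let $T=E_{\alpha+t^s}$. Gong [G] considered the reversible maps
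$$G_a=E_a\,T\,\sigma E_a^{-1}\sigma ,$$
where $a$ is real-valued of order $>2s$ and $|a_{jk}|<1$. He constructed functionally independent convergent series $H_k(a)$ with the following property [G, Theorem 1.2]:

> If $H_k(a)\ne0$, then $G_a$ has a periodic point on $|z|=r$ for every $r$ in an interval $I_k$ of positive length. These intervals tend to 0 as $k\to\infty$.

His main theorem [G, Theorem 1.1] follows: if infinitely many $H_k(a)$ are nonzero, then every formal conjugacy from $G_a$ to $T$ diverges.

Chenciner, Sauzin, Sun and Wei [CSSW] studied maps preserving the foliation by circles and asked about the analytic nature of both the conjugacy and the normal form. Their circle-preserving test cases are
$$g=\alpha+2\pi\operatorname{Im}z,\qquad g=\alpha+2\pi|z|^2(1+\operatorname{Im}z).\tag{2}$$
Divergence results for the conjugacy appear in [CSSW] and in [A], which treats $g=\alpha+\operatorname{Re}z$.

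In the symplectic setting, Pérez-Marco [PM] proved that the Birkhoff normal form either always converges or generically diverges. Krikorian [K] proved generic divergence. For planar twist maps he showed that convergence forces the complement of the invariant curves to have unusually small measure. He asks whether a convergent nondegenerate normal form at a Diophantine point forces integrability [K, Question 3].

### New results

Theorems A and C treat the analogue of Krikorian's question for maps with an integral.

**Theorem A (rigidity).** *Suppose that $\omega_F=\alpha+ct^s+\cdots$, with $c\neq0$, is convergent.*

1. *Equation (1) with $\omega=\omega_F$ has a real $C^\infty$ solution $h$ near $0\in\mathbb R^2$ which is real analytic off 0. In particular, on every small circle $|z|=r$, the map $F$ is analytically conjugate to the rotation by $\omega_F(r^2)$.*
2. *If every monomial of $g$ has degree divisible by $2s$, then $\hat h$ converges.*

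For $s=1$ the condition in part 2 is $F(-z)=-F(z)$. Thus an odd map with nonzero twist is analytically normalizable if and only if its normal form converges.

**Theorem B (divergence of the normal form).** *The series $\omega_F$ diverges in each of the following cases.*

1. *$\omega_F$ is nonconstant, and arbitrarily small circles contain both a periodic and a nonperiodic point.*
2. *$F=G_a$, and infinitely many $H_k(a)$ are nonzero.*
3. *$F=G_a$, where $a$ is any polynomial of order $>2s$ with $a_{jk}=a_{kj}\in\mathbb R$ that is not a function of $t$. An example is $a=\operatorname{Re}z^{2s+1}$.*
4. *$g$ is entire and is not a function of $t$, and $\omega_F$ is nonconstant. This includes both maps (2).*

**Theorem C (sharpness).** *For every $s\ge2$ and every irrational $\alpha/2\pi$, there is an $F$ with $\omega_F=\alpha+t^s$ that is not analytically conjugate to any twist map.*

Every formal conjugacy Φ from $G_a$ to $T$ satisfies $|\Phi|^{2s}=\omega_{G_a}(t)-\alpha$ (Lemma 1). So Gong's theorem says that Φ diverges, while Theorem B(2) says, under the same hypothesis, that even $|\Phi|^2$ diverges. Theorem C shows that, among maps with an integral, this is a strictly stronger property. Theorem B(3) replaces Gong's infinite list of conditions by an explicit one for real polynomial data. To my knowledge these three theorems are new.

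I do not decide whether the symmetry in Theorem A(2) can be dropped when $s=1$, or when $F$ is reversible.

The proof of Theorem A uses Arnold's complex rotation number (see [R], [BG]). It has positive imaginary part, and it is exponentially close to $\omega_F$ along a sequence of scales. A uniqueness lemma combines these two facts and shows that it equals $\omega_F$. We then recover the conjugacy by a reflection argument modelled on Kotani's theory of reflectionless operators [Ko].

## 2. Preliminaries

Adding a series in $t$ to $h$ does not affect (1). Hence every formal solution of (1) has $\omega=\omega_F$, and $\omega_F$ is unchanged when $F$ is conjugated by a map $E_h$. Conjugating by truncations of $E_{\hat h}$ shows that the rotation number of $F$ on $|z|=r$, in radians, has asymptotic expansion $\omega_F(r^2)$.

**Lemma 1.** *If $F$ is analytically conjugate to a twist map, then $\hat h$ and $\omega_F$ converge. If a formal map Φ conjugates $F$ to $T$, then $\omega_F=\alpha+|\Phi|^{2s}$.*

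*Proof.* Let Φ conjugate $F$ to a twist map. Composing with σ if necessary, we may assume that Φ preserves orientation. In the second assertion this is automatic.

The lowest homogeneous part of an $F$-invariant series is invariant under an irrational rotation, so it is a multiple of a power of $t$. Subtracting repeatedly, we see that $|\Phi|^2$ is a series in $t$. Composing Φ with a radial map $z\mapsto z\chi(|z|^2)$ only reparametrizes the twist, and we can achieve $|\Phi|^2=t$ in this way. Unique factorization then gives $\Phi=E_h$. Both assertions follow from uniqueness in (1). ∎

In §§2–5 we assume the hypothesis of Theorem A. We make three analytic changes of coordinates.

- Conjugation by σ changes the sign of $\omega_F$, so we may assume $c>0$.
- Since $\omega_F$ converges, the radial map with $\chi(t)^{2s}=(\omega_F(t)-\alpha)/t^s$ is analytic. After conjugating by it, $\omega_F=\alpha+t^s$.
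- Fix $L\ge1$. After conjugating by $E_P$, where $P$ is a Taylor polynomial of $\hat h$, we have $g=\alpha+t^s+R$ with $R$ of order at least $2s(L+2)$.

Constants $C$ and the small number ε may depend on $L$.

Put $\xi=re^{ix}$, $\eta=re^{-ix}$ and $r=u^{1/2s}$, using the principal branch. Then $F$ becomes the family
$$f_u(x)=x+\alpha+u+R(u,x).$$
Here $R$ is $2\pi$-periodic in $x$, is real for $u>0$ and $x\in\mathbb R$, and satisfies
$$|R|+|\partial_xR|+|u\,\partial_uR|\le C|u|^{L+2}\qquad(|\operatorname{Im}x|\le1).$$
The inverse is $x-\alpha-u$ plus a remainder with the same properties.

Consider the connected open set
$$U=\{u:\ |u|<\varepsilon,\ \operatorname{Im}u>0,\ \text{and either }\operatorname{Re}u>0\text{ or }\operatorname{Im}u>|u|^2\}.$$
For $u\in U$ and real $x$ we have $|\operatorname{Im}R|\le C|u|^L\operatorname{Im}u$. If $\operatorname{Re}u>0$, this follows by integrating $\partial_uR$ from $\operatorname{Re}u$ to $u$. Otherwise it follows from the bound on $|R|$. Therefore, for real $x$,
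$$\operatorname{Im}f_u(x)\ge b,\quad \operatorname{Im}f_u^{-1}(x)\le-b,\qquad b:=(1-C|u|^L)\operatorname{Im}u\ge\tfrac12\operatorname{Im}u.\tag{3}$$

## 3. The complex rotation number

Let $u\in U$. In $\mathbb C/2\pi\mathbb Z$, let $A^\pm$ be the closed annulus between ℝ and $f_u^{\pm1}(\mathbb R)$. The map $f_u$ sends $A^-$ biholomorphically onto $A^+$. Gluing the boundary curves of $A^+$ by $f_u$ gives a complex torus.

Write $\langle\cdot\rangle$ for the mean over $\mathbb R/2\pi\mathbb Z$. The torus has a unique holomorphic 1-form $m_u(x)\,dx$ with $\langle m_u\rangle=1$. We regard it as an $f_u$-invariant form near $A^-\cup A^+$. A primitive $H_u$ satisfies
$$H_u(x+2\pi)=H_u(x)+2\pi,\qquad H_u\circ f_u=H_u+\tau(u),\qquad \operatorname{Im}\tau(u)>0.$$
This is Arnold's construction. The gluing is holomorphic in $u$, so the tori form a holomorphic family. Hence the normalized form and its period τ depend holomorphically on $u$ (see [R, Ch. 2] and [BG]). Write $m_u=\sum_k m_k(u)e^{ikx}$, so that $m_0(u)=1$.

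**Lemma 2.** *For $u\in U$ and every trigonometric polynomial $w$,*
$$\sum_k|m_k(u)|^2\cosh(kb)\le \frac{\operatorname{Im}\tau(u)}b,\tag{4}$$
$$\langle(w\circ f_u-w)\,m_u\rangle=0,\qquad \langle(f_u-\mathrm{id})\,m_u\rangle=\tau(u).\tag{5}$$

*Proof.* The integral of $|m_u|^2$ over each of $A^\pm$ is the area $2\pi\operatorname{Im}\tau$ of the flat torus. By (3), $A^-\cup A^+$ contains the strip $|\operatorname{Im}x|\le b$. Parseval's identity gives
$$4\pi b\sum_k|m_k|^2\,\frac{\sinh 2kb}{2kb}\le4\pi\operatorname{Im}\tau .$$
Since $\sinh(2y)/(2y)\ge\cosh y$, this proves (4).

Let $w$ be any periodic function holomorphic near $A^+$. Invariance of the form and Cauchy's theorem give, over one period,
$$\int_{\mathbb R}(w\circ f_u)\,m_u\,dx=\int_{f_u(\mathbb R)}w\,m_u\,dx=\int_{\mathbb R}w\,m_u\,dx.$$
This is the first identity in (5). Taking $w=H_u-\mathrm{id}$ gives the second. ∎

**Lemma 3.** *Let $c_0=2^{-2s-3}$. There are infinitely many integers $N$ such that*
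$$|\tau(u)-\alpha-u|\le2^{-N}\quad\text{whenever }u\in U,\ \operatorname{Im}u>|u|^2,\ |u|\le c_0N^{-2}.$$

*Proof.* Put $X=\operatorname{Im}\tau/b$. By (4), $\langle|m_u|^2\rangle\le X$. By (5), $\tau-\alpha-u=\langle Rm_u\rangle$. When $\operatorname{Im}u>|u|^2$, these give $X\le2+C|u|^LX^{1/2}$. So $\langle|m_u|^2\rangle\le4$ there, provided ε is small.

Let $q_n$ be the continued fraction denominators of $\alpha/2\pi$, and take $N=q_n-1$ with $n$ large. For $0<|k|\le N$, the distance from $k\alpha/2\pi$ to ℤ is at least $1/(2q_n)$. Hence
$$|e^{ik\alpha}-1|\ge1/N\qquad(0<|k|\le N).\tag{6}$$

Define ρ by $\rho^{2s}=1/(8N^2)$, and use the algebra norm $\|w\|=\sum|w_{jk}|\rho^{j+k}$. For large $N$ we have $\|R\|\le\rho^{2s}$ and $\|g-\alpha\|\le2\rho^{2s}$. Since $(\xi^j\eta^k)\circ F=\xi^j\eta^ke^{i(j-k)g}$, every polynomial $w$ of degree at most $N$ satisfies
$$\|w\circ F-w\circ E_\alpha\|\le(e^{1/(4N)}-1)\|w\|\le\frac{\|w\|}{2N}.\tag{7}$$

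Let $w$ be the part of $\hat h$ of degree at most $N$. Because $\omega_F=\alpha+t^s$, the series
$$e_N=R+w\circ F-w$$
has no terms of degree at most $N$. By (6) and (7),
$$\frac{\|w\|}N\le\|w\circ E_\alpha-w\|\le\|R\|+\frac{\|w\|}{2N}.$$
Thus $\|w\|\le1/(4N)$ and $\|e_N\|\le1$. It follows that $|e_N|\le2^{-N-1}$ for $|\xi|,|\eta|\le\rho/2$. This covers real $x$ and $|u|\le c_0N^{-2}$.

For fixed $u$, the function $w$ is a trigonometric polynomial in $x$. So (5) gives $\tau-\alpha-u=\langle e_Nm_u\rangle$, and the Cauchy–Schwarz inequality finishes the proof. ∎

## 4. A uniqueness lemma

The decay in Lemma 3 would not by itself force a holomorphic function on $U$ to vanish. It does so when combined with a sign condition.

**Lemma 4.** *Let $D$ be bounded and holomorphic on $Q=\{|v|<\delta,\ \operatorname{Re}v>0,\ \operatorname{Im}v>0\}$, and continuous up to the segment $(0,i\delta)$. Assume:*

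*(i) $\liminf\operatorname{Im}D\ge0$ at every point of $(0,\delta)$;*

*(ii) for some $C,\kappa>0$ and infinitely many integers $N$, $|D(iy)|\le C2^{-N}$ for $0<y\le\kappa/N$.*

*Then $D\equiv0$.*

*Proof.* Rescale so that $\delta=1$. Choose integers $N_j$ as in (ii) with $N_{j+1}\ge2N_j$ and $a_j:=\kappa/N_j<1$. For $\operatorname{Re}v>0$ put
$$B_j(v)=\arctan(a_j/v)-\arctan(a_jv),\qquad M_n=\exp\Big(\frac{\log2}{\pi}\sum_{j=1}^nN_jB_j\Big).$$
The principal arctangent has real part in $(0,\pi/2)$ on the right half-plane, and is purely imaginary on $(-i,i)$. Consequently:

- $B_j$ is real on $(0,1)$, and $\operatorname{Re}B_j<\pi/2$;
- $\operatorname{Re}B_j=0$ on $|v|=1$;
- $\operatorname{Re}B_j\to0$ at $iy$ when $a_j<y<1$.

In particular, each $M_n$ is bounded.

We estimate $DM_n$ on the boundary. On $(0,1)$ the function $M_n$ is positive, so $\liminf\operatorname{Im}(DM_n)\ge0$. On the arc, and at $iy$ with $y>a_1$, we have $\limsup|DM_n|\le\sup|D|$. At $iy$ with $a_{J+1}<y\le a_J$ we have
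$$\limsup|M_n|\le2^{(N_1+\dots+N_J)/2}\le2^{N_J},$$
so $\limsup|DM_n|\le C$. The maximum principle for bounded harmonic functions allows us to ignore the three corners. It gives
$$\operatorname{Im}(DM_n)\ge-C'\quad\text{on }Q,\tag{8}$$
with $C'$ independent of $n$.

For fixed $v\in Q$ we have $N_jB_j(v)=\kappa(v^{-1}-v)+O(N_j^{-2})$, and the errors are summable. Therefore $M_n(v)e^{-n\zeta(v)}$ has a finite nonzero limit, where
$$\zeta(v)=\frac{\kappa\log2}{\pi}\,(v^{-1}-v),\qquad\operatorname{Re}\zeta(v)>0.$$
If $D\not\equiv0$, choose $v$ with $D(v)\ne0$ and $\operatorname{Im}\zeta(v)/2\pi$ irrational. Then $\operatorname{Im}(DM_n)(v)$ is unbounded below, contradicting (8). ∎

**Proposition 5.** *We have $\tau(u)=\alpha+u$ on $U$.*

*Proof.* Put $u(v)=v^2e^{-v}$ for $v\in Q\cup(0,i\delta)$, with δ small. Then
$$\arg u=2\arg v-\operatorname{Im}v\in(0,\pi).$$
If $\operatorname{Re}u\le0$, then $\arg v\ge\pi/4$, so $\pi-\arg u\ge\operatorname{Im}v\ge|v|/\sqrt2$. In that case $\operatorname{Im}u\ge|u||v|/3>|u|^2$. Thus $u(v)\in U$.

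The function $\varphi(w)=-1/(1+\sqrt{1+w})$ is holomorphic, injective and bounded on $\mathbb C\setminus(-\infty,-1]$. It is real on $(-1,\infty)$ and maps the upper half-plane into itself. Set
$$D(v)=\varphi\big(\tau(u(v))-\alpha\big)-\varphi(u(v)).$$
Then $D$ is bounded. It satisfies (i) because $\operatorname{Im}\tau>0$. Since $|u(iy)|=y^2$ and $\operatorname{Re}u(iy)<0$, Lemma 3 gives (ii) with $\kappa=\sqrt{c_0}$.

By Lemma 4, $D\equiv0$. Hence $\tau=\alpha+u$ on an open subset of $U$, and therefore on $U$. ∎

## 5. Proof of Theorem A

By Proposition 5 and (3), the right side of (4) is at most $1+C|u|^L$. Subtracting the term $k=0$ gives
$$|m_k(u)|\le C|u|^{L/2}e^{-|k||\operatorname{Im}u|/4}\qquad(k\ne0).\tag{9}$$

**Step 1: reflection.** By Fatou's theorem, for almost every $u_0\in(0,\varepsilon)$ all the $m_k(u_0+iy)$ converge as $y\downarrow0$. The functions $m_{u_0+iy}$ are bounded in $L^2$ by (4), so they converge weakly to some $m^+$.

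By (5), $\nu=m^+dx/2\pi$ is an $f_{u_0}$-invariant complex measure of mass 1, and $\int(f_{u_0}-\mathrm{id})\,d\nu=\alpha+u_0$. By invariance, $(f_{u_0}^n-\mathrm{id})/n$ has the same integral. These functions converge uniformly to the rotation number of $f_{u_0}$, which therefore equals $\alpha+u_0$.

Discard the countably many $u_0$ with $\alpha+u_0\in2\pi\mathbb Q$. For the others, $f_{u_0}$ is uniquely ergodic, so Birkhoff averages of continuous functions converge uniformly. Integrating them against ν shows that ν is the invariant probability measure. In particular, $m^+$ is real.

For $\bar u\in U$ define $m_k(u)=\overline{m_{-k}(\bar u)}$. The boundary values from above and below agree almost everywhere on $(0,\varepsilon)$. By boundedness and Morera's theorem, $m_k$ is holomorphic on the half-disc $\{|u|<\varepsilon,\ \operatorname{Re}u>0\}$. It satisfies (9) there.

**Step 2: analyticity off the origin.** Let $0<u_0<\varepsilon/2$ and $|u-u_0|\le u_0/4$. On the circle of radius $u_0/4$ about $u$, the mean of the absolute value of the imaginary part is at least $u_0/8$. Since $\log|m_k|$ is subharmonic, (9) gives
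$$|m_k(u)|\le Cu_0^{L/2}e^{-|k|u_0/32}\qquad(k\neq0).$$
Hence
$$\psi(u,x)=\sum_{k\ne0}\frac{m_k(u)}{ik}\,e^{ikx}$$
is holomorphic near $(0,\varepsilon/2)\times\mathbb R$ and real on that set. By Cauchy's estimates,
$$|u^j\partial_u^j\partial_x^l\psi|\le C_{j,l}\,u^{L/2-l-1}\qquad(0<u<\varepsilon/2,\ x\in\mathbb R).\tag{10}$$
For small $\operatorname{Im}u>0$, the function $x+\psi$ equals $H_u$ up to a constant. By Proposition 5 and continuity, for real $u$ as well,
$$R(u,x)+\psi(u,f_u(x))-\psi(u,x)=0.\tag{11}$$

**Step 3: smoothness at the origin.** Put $\psi_L(z)=\psi(|z|^{2s},\arg z)$. Given $n\ge1$, take $L$ large. By (10), all derivatives of $\psi_L$ of order at most $n$ tend to 0 at the origin, so $\psi_L$ extends as a $C^n$ function.

Let $F_0$ be the map before the third change of coordinates in §2. It does not depend on $L$. By (11), the function $h_L=P+\psi_L\circ E_P$ solves (1) for $F_0$. It is $C^n$, and analytic off 0. Subtracting its average over rotations preserves these properties, so we may assume that it has mean zero on each circle.

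The local diffeomorphism $E_{h_L}$ conjugates $F_0$ to $T$. Two continuous solutions of (1) differ by an invariant function. Such a function is constant on each circle with irrational rotation, and by density on every small circle. So the germ of $h_L$ is the same for all large $L$, and is therefore $C^\infty$. Undoing the first two changes of coordinates proves part 1.

**Step 4: the symmetric case.** The hypothesis of part 2 says that $g$ is invariant under $(\xi,\eta)\mapsto e^{i\pi/s}(\xi,\eta)$. By uniqueness, so are $\hat h$ and $\omega_F(\xi\eta)$. The changes of coordinates in §2 therefore preserve the hypothesis. It follows that $R(u,x)$ is holomorphic in the full disc $|u|<\varepsilon$, and real for all real $u$ and $x$.

Now (3) and Lemma 2 hold on the whole upper half-disc, and $\tau=\alpha+u$ there by the identity theorem. Step 1 applies along all of $(-\varepsilon,\varepsilon)$. So the $m_k$ are holomorphic on the disc and satisfy (9). Averaging $\log|m_k|$ over circles of radius $\varepsilon/2$ shows that ψ is holomorphic near $\{0\}\times\mathbb R$.

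Expand $\psi(r^{2s},x)=\sum\psi_n(x)r^n$. Then $\sup_{\mathbb R}|\psi_n|\le C^{n+1}$ and $\langle\psi_n\rangle=0$. Equation (11) determines $\psi_n(x+\alpha)-\psi_n(x)$ from the earlier terms, and hence determines $\psi_n$. The series $\hat h(re^{ix},re^{-ix})$ satisfies the same recursion. So $\hat h_{jk}$ is a Fourier coefficient of $\psi_{j+k}$, and $\hat h$ converges. Lemma 1 transfers this to the original coordinates. ∎

## 6. Proof of Theorem B

For $G_a$ we have $g=\alpha+t^s+O(|z|^{2s+1})$, so $\omega_{G_a}=\alpha+t^s+\cdots$. Thus $\omega=\omega_F$ is nonconstant in all four cases.

Suppose that ω converges. Let $f$ be the lift of $F$ on a small circle $|z|=r$. By Theorem A, $f$ is conjugate to the translation by $\omega(r^2)$. In particular,
$$\omega(r^2)=2\pi p/q\quad\Longrightarrow\quad f^q=\mathrm{id}+2\pi p.\tag{12}$$

**Cases 1 and 2.** On each small circle, either every point is periodic or none is. Only countably many of these circles contain periodic points. The first statement contradicts case 1. The second contradicts the existence of Gong's intervals $I_k$.

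**Case 4.** We use the classical argument for Arnold's family. If $f$ is entire and satisfies the identity in (12), then it is injective, hence affine, hence a translation. So $g$ is constant on a dense set of small circles, and is a function of $t$. This is a contradiction. For the two maps (2), solving (1) to degree two gives $\omega'(0)=-\pi^2\cot(\alpha/2)$ and $\omega'(0)=2\pi$ respectively, and both are nonzero.

**Case 3.** Put $\beta=\alpha+r^{2s}$. On $|z|=r$, the function $a$ is an even real trigonometric polynomial $a(x)$. Its degree $d\ge1$ is independent of small $r>0$. We have $f=A\circ B^{-1}$, where
$$A(x)=x+\beta+a(x+\beta),\qquad B(x)=x-a(x).$$
Put $\mu=-e^{id\beta}$.

**Lemma 6.** *If $f^q=\mathrm{id}+2\pi p$, then $\mu^n=1$ for some integer $n\equiv q\pmod 2$ with $|n|\le q$.*

*Proof.* We first prove:

(∗) *Along a path on which $|\operatorname{Im}x|\to\infty$ and $\operatorname{Im}B(x)$ is bounded on one side, $B(x)\to\infty$ and $A(x)/B(x)\to\mu^{\pm1}$.*

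On such a path, $a(x)\sim\gamma e^{\pm idx}$ with $\gamma\neq0$ and a fixed sign. Suppose $\operatorname{Im}B\ge-C$; the other case is symmetric. Then
$$\operatorname{Im}a(x)\le|\operatorname{Im}x|+C=o(|a(x)|).$$
So $a(x)$ eventually avoids the positive imaginary axis. Its continuous argument, which is $\pm d\operatorname{Re}x+O(1)$, is therefore bounded. Thus $\operatorname{Re}x$ is bounded and $x=o(a(x))$. Hence $B(x)\sim-a(x)$ and $A(x)\sim e^{\pm id\beta}a(x)$, which proves (∗).

It follows that $B$ has no finite asymptotic value. Indeed, if $x\to\infty$ along a path with $B(x)$ bounded, then $a(x)\to\infty$. So $|\operatorname{Im}x|\to\infty$, contradicting (∗). Consequently, the lifting of a path through $B$ can stop only at a critical point of $B$.

Consider the chains $(x_1,\dots,x_j)$ with $j\le q$, $A(x_i)=B(x_{i+1})$ for $i<j$, and $B'(x_j)=0$. There are countably many. Choose a ray $y_0(\ell)=y_*+\ell e^{i\theta}$, $\ell\ge0$, with $y_*$ real, that avoids the value $B(x_1)$ of each such chain. We may also require $\mu^ne^{i\theta}\notin\mathbb R$ for every integer $n$.

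Starting from the real branches, define paths successively by
$$B(x_j(\ell))=y_{j-1}(\ell),\qquad y_j(\ell)=A(x_j(\ell))\qquad(1\le j\le q).$$
They exist for all $\ell\ge0$, and $y_j$ is the analytic continuation of $f^j$ along the ray. Therefore $y_q=y_0+2\pi p$.

Suppose $y_{j-1}\sim\mu^ny_0$ as $\ell\to\infty$. Then $\operatorname{Im}y_{j-1}$ tends to $+\infty$ or to $-\infty$. Since $\operatorname{Im}B$ is bounded on horizontal strips, $|\operatorname{Im}x_j|\to\infty$. By (∗), $y_j\sim\mu^{n\pm1}y_0$. By induction, $y_q\sim\mu^ny_0$ where $n$ is a sum of $q$ signs. Hence $\mu^n=1$. ∎

Put $X=\omega(r^2)/2\pi$, $Y=\beta/2\pi$ and $X_0=\alpha/2\pi$. Then $Y=\Psi(X)$, where Ψ is analytic on an interval $(X_0,X_0+\delta)$, and
$$\Psi(X)=X+o(X-X_0)\qquad(X\downarrow X_0).\tag{13}$$
If $X=p/q$ with $q$ odd, then (12) and Lemma 6 give $e^{ind\beta}=-1$ with $0<|n|\le q$. Hence
$$\Psi(p/q)\text{ is rational, with even reduced denominator at most }2dq.\tag{14}$$

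We now use the determinant method of Bombieri and Pila [BP]. Suppose that the Wronskian $W$ of $1,X,\Psi,X\Psi$ is not identically zero. Choose a compact interval on which $W\ne0$. For large $K$, it contains at least $c_1K^2/\log K$ distinct fractions with odd prime denominator at most $K$, where $c_1>0$. Four of them, $X_1,\dots,X_4$, lie within distance $O(K^{-2}\log K)$ of one another. Let Δ be the determinant with rows
$$\big(1,\ X_i,\ \Psi(X_i),\ X_i\Psi(X_i)\big).$$
Taking divided differences gives
$$\Delta=\big(W(X_1)/12+o(1)\big)\prod_{i<j}(X_j-X_i).$$
So $\Delta\neq0$ and $\Delta=O(K^{-12}\log^6K)$. But clearing denominators with (14) gives $|\Delta|\ge(2dK^2)^{-4}$, a contradiction.

Thus $W\equiv0$, the four analytic functions are linearly dependent, and Ψ is a Möbius map. It has rational coefficients, because it sends three rationals to rationals. By (13), it fixes $X_0$ with derivative 1. If Ψ were not the identity, the irrational number $X_0$ would be a double root of a nonzero rational polynomial of degree at most two. So Ψ is the identity, which contradicts (14). ∎

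## 7. Proof of Theorem C

We modify $T$ near a sequence of non-real resonant level curves. Put $\omega(t)=\alpha+t^s$.

**Local models.** Choose rationals $p_j/q_j\uparrow\alpha/2\pi$, $j\ge1$. Let $t_j$ be the point of the ray $\arg t=\pi/s$ with $\omega(t_j)=2\pi p_j/q_j$. Since $s\ge2$, these points are not real. We may assume $|t_j|<e^{-5}$.

Put $t_{-j}=\bar t_j$. Choose discs $\Delta_j$ with centres $t_j$ and radii $\rho_j=\rho_{-j}$, such that the closed discs of twice the radius are disjoint and miss ℝ. Let $\Gamma_j=\partial\Delta_j$.

For $j\ge1$, with $q=q_j$ and small $\epsilon_j>0$ to be chosen, define
$$\ell_j=\frac iq\log\Big(1-\frac{\epsilon_j\xi^q}{t-t_j}\Big),\qquad
g_j=\omega+\frac iq\log\Big(1+\epsilon_j\xi^q\,\frac{e^{iq\omega(t)}-1}{t-t_j}\Big).$$
Write $w^*(\xi,\eta)=\overline{w(\bar\eta,\bar\xi)}$, and set $\ell_{-j}=\ell_j^*$ and $g_{-j}=g_j^*$.

In the unit bidisc, $\ell_j$ is defined for $t\in\Gamma_j$. The function $g_j$ is holomorphic for $t\in\overline{\Delta}_j$, because $e^{iq\omega(t_j)}=1$. Direct substitution gives
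$$g_j+\ell_j\circ E_{g_j}-\ell_j=\omega\qquad(t\in\Gamma_j).\tag{15}$$
For $j\ge1$, on the curve $t=t_j$, the map $E_{g_j}$ adds the nonzero constant $iq\epsilon_j\omega'(t_j)$ to $\xi^{-q}$. So it has no periodic orbit there.

**A nonlinear Cousin problem.** Let $b_k=\xi^k$ for $k\ge0$ and $b_k=\eta^{-k}$ for $k<0$. Let $\mathcal A_j$ be the space of series
$$w=\sum_{k,n\in\mathbb Z}c_{kn}\Big(\frac{t-t_j}{\rho_j}\Big)^nb_k,\qquad \|w\|=\sum|c_{kn}|<\infty.$$
These are functions on the part of the unit bidisc where $t\in\Gamma_j$. The space is a Banach algebra, because $b_kb_l$ is $b_{k+l}$ times a nonnegative power of $t$, and $\|t\|\le1$.

Split $w=w^++w^-$ according as $n\ge0$ or $n<0$. Then $w^+$ extends over $\Delta_j$ and $w^-$ extends over its exterior, and both are bounded by $\|w\|$. For $i\ne j$, Cauchy's estimates on the doubled disc give $\|w^-\|_{\mathcal A_i}\le2\|w\|$.

For $w=(w_j)_{j\ne0}$ in the $\ell^1$-sum of the $\mathcal A_j$, put
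$$h_0=\sum_iw_i^-,\qquad h_j=\sum_{i\ne j}w_i^--w_j^+.$$
Then $\|h_j\|_{\mathcal A_j}\le2\|w\|$, the function $h_j$ extends over $\Delta_j$, and $h_0-h_j=w_j$ over $\Gamma_j$.

Consider the map $w\mapsto(\ell_j\circ E_{h_j})_j$. For $j\ge1$, its $j$-th component is obtained by replacing $\xi^q$ with $\xi^qe^{iqh_j}$ in $\ell_j$. On the unit ball, the norm and the Lipschitz constant of this component tend to 0 with $\epsilon_j$. The same holds for the component $-j$. So we can choose the $\epsilon_j$ to make the map a contraction of the ball $\|w\|\le10^{-3}$, and also to make $|g_j-\omega|\le10^{-3}$.

The fixed point satisfies
$$h_0=h_j+\ell_j\circ E_{h_j},\quad\text{and hence}\quad E_{h_0}=E_{\ell_j}E_{h_j},\qquad t\in\Gamma_j.\tag{16}$$
By uniqueness of the fixed point, $w_{-j}=w_j^*$. Therefore $h_0$ is real on the punctured real plane.

**Gluing.** For $|\xi|,|\eta|<e^{-2}$ and $t\ne0$, define
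$$F=\begin{cases}E_{h_0}^{-1}\,T\,E_{h_0},&t\notin\bigcup_j\Delta_j,\\[2pt] E_{h_j}^{-1}E_{g_j}E_{h_j},&t\in\overline{\Delta}_j.\end{cases}$$
The inverses are taken on each level curve $\xi\eta=r^2$, in the coordinate $x$. There, each function $h=h_0,h_j$ is bounded by $2\cdot10^{-3}$ on the strip $|\operatorname{Im}x|<\log(1/|r|)$. By the contraction principle, $x+h$ has a unique inverse close to the identity on the strip of half-width smaller by 1. This inverse depends on the parameter continuously, and holomorphically where $h$ does.

Thus $F=E_g$ with $g$ bounded. By (15) and (16), the two definitions agree over each $\Gamma_j$. By Morera's theorem, $g$ is holomorphic for $t\ne0$. By Riemann's extension theorem, it is holomorphic near the origin. It is real-valued because $h_0$ is.

Each small real circle $|z|=r$ lies outside the discs, so its rotation number is exactly $\alpha+r^{2s}$. Hence $g(0)=\alpha$ and, by §2, $\omega_F=\alpha+t^s$.

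Suppose that $F$ is analytically conjugate to a twist map. By Lemma 1, $E_{\hat h}$ conjugates $F$ to $T$ near $0\in\mathbb C^2$ and preserves $t$. For large $j$, the map $T$ has periodic orbits on $\{t=t_j,\ |\xi|=|\eta|\}$ inside this neighbourhood. Applying $E_{h_j}E_{\hat h}^{-1}$ gives a periodic orbit of $E_{g_j}$ on $t=t_j$. This is a contradiction. ∎
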